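# A short proof of the approximation theorem for proper complete Legendrian curves in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Svetina proved that a Legendrian curve from a compact bordered Riemann surface into a bounded strongly convex domain of $\mathbb C^{2n+1}$, $n\ge2$, can be approximated by proper complete Legendrian embeddings that are continuous up to the boundary. We give a short proof from classical function theory. With the $y$-coordinates fixed, the contact equation is linear. Properness and completeness then both come from one operation, adding high powers of an Ahlfors function to the $x$-coordinates. The proof needs no smoothness or curvature of the domain. It also gives Svetina's interpolation and hitting refinements.

## 1. Introduction

Let $M$ be a connected compact bordered Riemann surface, with interior $M^\circ$ and boundary $bM\neq\emptyset$. Let $A^1$ be the space of $C^1$ functions on $M$ that are holomorphic in $M^\circ$. A *curve* will always mean a Legendrian curve of this class, that is, a map $g=(x,y,z):M\to\mathbb C^n\times\mathbb C^n\times\mathbb C$ with components in $A^1$ and
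$$dz+x\cdot dy=0,\qquad\text{where } x\cdot dy=\textstyle\sum_i x_i\,dy_i .$$
A map on $M^\circ$ is *complete* if it sends every divergent path to a path of infinite length. A convex domain is *strictly convex* if its boundary contains no segment.

**Theorem.** *Let $n\ge2$, let $D\subset\mathbb C^{2n+1}$ be a convex domain, and let $f:M\to D$ be a curve. Let $K\subset M^\circ$ be compact and $\varepsilon>0$. Let $\Lambda\subset M^\circ$ be finite, with an integer $m(p)\ge0$ for each $p\in\Lambda$. Let $L\subset D$ be a compact convex set, possibly empty, that misses $f(M\setminus K^\circ)$.*

*Then there is a proper complete holomorphic Legendrian map $F:M^\circ\to D$ with the following properties.*

1. *$|F-f|<\varepsilon$ on $K$, the set $F(M^\circ\setminus K^\circ)$ misses $L$, and $F$ has the same $m(p)$-jet as $f$ at every $p\in\Lambda$.*
2. *If $df(p)\ne0$ whenever $p\in\Lambda$ and $m(p)\ge1$, then $F$ is an immersion. If also $f|_\Lambda$ is injective, then $F$ is an embedding.*
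3. *If $D$ is bounded and strictly convex, then $F$ extends to a continuous map $M\to\overline D$ with $F(bM)\subset bD$.*

Taking $\Lambda=L=\emptyset$ and $D$ bounded, smooth and strongly convex gives Svetina's main theorem [S, Theorem 1.1]. Section 6, which is not needed for this, recovers the remaining assertions of his more precise versions [S, Theorems 1.2, 4.1 and 4.3].

### Previous work

Alarcón, Forstnerič and López [AFL] constructed complete bounded Legendrian embeddings of bordered Riemann surfaces. Svetina obtained properness in convex domains by following the scheme of [ADFL] for minimal surfaces. His is the only earlier proof I know. It uses:

- approximation of arcs by Legendrian arcs, and Mergelyan's theorem for Legendrian curves on surfaces with arcs attached [AFL, S2];
- the Forstnerič–Wold theorem on exposing boundary points [FW];
- the Riemann–Hilbert theorem for Legendrian curves [AFL, Theorem 3.3], which is proved by gluing period-dominating sprays;
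- a general position theorem for Legendrian curves [AFL, S2].

The boundary is cut into arcs, the endpoints are exposed, and the remaining arcs are deformed. This construction is carried out once for completeness and once for properness. Exposing points and Riemann–Hilbert deformations remain the method in recent work on related problems [AF26].

### What is new

The contribution is the proof, which uses none of the results in the list above. Lemma 3 deforms the whole boundary at once, by an explicit formula with an explicit derivative. The derivative shows directly that every divergent path becomes longer. So there is no subdivision of the boundary, no attached arc, no reparametrisation and no gluing. As a by-product, assertion 3 holds for all bounded strictly convex domains, whereas [S] assumes a smooth boundary with positive principal curvatures. As in [S], the case $n=1$ is not treated.

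Several ideas are borrowed.

- Substituting $\zeta^N$ into a family of discs is classical; see [FG]. For Legendrian discs it appears in [AFL, Lemma 3.2], with the observation that the resulting error integral is small. Correcting periods by varying $x$ alone is also in [AFL].
- Global Riemann–Hilbert problems on bordered surfaces, without the contact condition, were solved in [Č, ČF].
- Gaining length from high powers goes back to Jones [J].
- Using Pythagoras' theorem to keep many deformations small is due to Nadirashvili [N]; see also [AF13, ADFL].
- Slicing $D$ by complex lines in the $x$-directions is from [S].

## 2. Conventions and classical tools

Write $\|\cdot\|$ for the supremum norm on $M$ and $\langle\cdot,\cdot\rangle$ for the Hermitian product. Put $E=\mathbb C^n\times\{0\}\times\{0\}$. Let $\mathcal O$ be the space of holomorphic maps $M^\circ\to\mathbb C^{2n+1}$, with a complete metric inducing locally uniform convergence.

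We may assume $\Lambda\neq\emptyset$, since otherwise we can take one point with $m=0$. Put $\Lambda_1=\{p\in\Lambda:m(p)\ge1\}$. Write $G\sim g$ if $G$ and $g$ have the same $m(p)$-jet at every $p\in\Lambda$.

Regard $M$ as one half of its double. We use three classical tools.

**Ahlfors' theorem** [A]. There is a nonconstant function $\varphi$, holomorphic near $M$, with $|\varphi|=1$ on $bM$. We fix one. By the maximum principle, $|\varphi|<1$ in $M^\circ$ and $\varphi$ has a zero $o\in M^\circ$. By Hopf's lemma, $d\varphi\ne0$ on $bM$.

**Runge approximation and interpolation** [BS, R], [F, §26]. Let $Q$ be a compact proper subset of a compact Riemann surface, and choose a point in each component of its complement. Every function holomorphic near $Q$ is a uniform limit on $Q$ of meromorphic functions with poles only at the chosen points. Applied to the double, this has two consequences:

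- $A^1$ is dense in the space of holomorphic functions on $M^\circ$.
- Every continuous function on $bM$ is a uniform limit of functions meromorphic near $M$ with no pole other than $o$. (First approximate by real analytic functions on $bM$.)

Also, a holomorphic function on $M^\circ$ can be given arbitrary finite jets on a closed discrete set.

**Carathéodory's kernel theorem** [G, Ch. II, §5], in the convex case. Let $\Delta_k,\Delta\subset\mathbb C$ be uniformly bounded convex domains containing $0$. Let $\psi_k,\psi$ be their Riemann maps from the unit disc $\mathbb D$, fixing $0$ and with positive derivative there. Suppose that each compact subset of $\Delta$ eventually lies in $\Delta_k$, and that each point outside $\overline\Delta$ eventually lies outside $\Delta_k$. Then $\psi_k\to\psi$ and $\psi_k^{-1}\to\psi^{-1}$ locally uniformly.

We also need the following observation, which requires $n\ge2$.

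$(*)$ *For every continuous $\nu:M\to\mathbb C^{2n+1}$ and every $\delta>0$ there is a continuous $e:M\to E$ with $|e|=1$ and $|\langle e,\nu\rangle|<\delta$.*

Indeed, approximate the $(x_1,x_2)$-part of $\nu$ by a smooth map $\mu:M\to\mathbb C^2$. Its image has measure zero, so after a small translation $\mu$ has no zeros. Take $e=(\bar\mu_2,-\bar\mu_1,0,\dots,0)/|\mu|$.

## 3. Changing one coordinate

Let $g=(x,y,z)$ be a curve, and let $\beta$ be one of the forms $dx_i$, $dy_i$. For $v$ holomorphic on $M^\circ$, let $Tv$ be the finite list consisting of

- the $m(p)$-jets of $v$ at the points $p\in\Lambda$;
- the integrals of $v\beta$ over fixed loops generating $H_1(M^\circ;\mathbb Z)$;
- the integrals of $v\beta$ along fixed paths in $M^\circ$ from one point of $\Lambda$ to the others.

The map $T$ is linear and continuous for locally uniform convergence. Put $V_\beta=A^1\cap\ker T$.

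If $v\in V_\beta$, then $v\beta=dw$ for a unique $w\in A^1$ vanishing on $\Lambda$, and the $m(p)$-jets of $w$ vanish as well. Differentiation shows that each of the substitutions
$$
\begin{aligned}
(x_i,z)&\mapsto(x_i+v,\ z-w) &&\text{for }\beta=dy_i,\\
(y_i,z)&\mapsto(y_i+v,\ z-x_iv+w) &&\text{for }\beta=dx_i
\end{aligned}\tag{1}
$$
turns $g$ into a curve $G\sim g$.

Choose a linear right inverse $S:T(A^1)\to A^1$ of $T$, and put $R=ST$. Since $T(A^1)$ is finite-dimensional,
$$v-Rv\in V_\beta\ \text{ for all }v\in A^1,\qquad Rv_k\to0\text{ in }C^1(M)\ \text{ whenever }Tv_k\to0.\tag{2}$$
We do not need $T$ to be surjective, so no nondegeneracy of $g$ is required.

The next two lemmas are used only to obtain immersions and embeddings.

**Lemma 1.** *For every finite $P\subset M^\circ$ there is $v\in V_\beta$ that separates any two points of $P$ not both in $\Lambda$ and has $dv\ne0$ on $P\setminus\Lambda_1$.*

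*Proof.* By interpolation, choose a holomorphic function $h$ on $M^\circ$ with these two properties and with zero $m(p)$-jets on $\Lambda$. If $\beta\equiv0$, put $v_0=h$.

Otherwise choose a holomorphic $w$ on $M^\circ$ that agrees to sufficiently high order with the local primitive $\int_ph\beta$ at each point $p$ of the discrete set $P\cup\Lambda\cup\{\beta=0\}$. Then $v_0=dw/\beta$ is holomorphic and agrees with $h$ to high order on $P\cup\Lambda$, and $w=0$ on $\Lambda$.

In both cases $Tv_0=0$, and $v_0$ has the two properties, which are open conditions. Take $v_k\in A^1$ converging locally uniformly to $v_0$. By (2), $v=v_k-Rv_k$ works for large $k$. ∎

**Lemma 2.** *Let $K\subset M^\circ$ be compact. Every curve $g$ is a uniform limit of curves $G\sim g$ that separate any two points of $K$ not both in $\Lambda$ and have $dG\ne0$ on $K\setminus\Lambda_1$.*

*Proof.* Use (1) with $tv$, where $v$ comes from Lemma 1 and $t\neq0$ is small. This makes a chosen coordinate $x_i$ or $y_i$ separate finitely many given pairs not contained in $\Lambda$. It also makes the differential of that coordinate nonzero at finitely many given points outside $\Lambda_1$. Indeed, each of these conditions fails for at most one $t$. The other $x$- and $y$-coordinates do not change. We do this three times.

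First make $x_1$ nonconstant. Then $\{(p,q):x_1(p)=x_1(q)\}$ is a one-dimensional analytic subset of $M^\circ\times M^\circ$, and only finitely many of its irreducible components meet $K\times K$.

Second, on each of these components other than the diagonal, choose a pair of distinct points not both in $\Lambda$, and make $x_2$ separate these pairs. Now $(x_1,x_2)$ identifies only finitely many pairs of distinct points of $K$, and $dx_1$ has finitely many zeros in $K$.

Third, use $y_1$ to deal with these remaining pairs and points. ∎

## 4. Adding powers of $\varphi$

**Lemma 3.** *Let $g$ be a curve, let $a:M\to E$ be continuous, and let $\delta>0$. There are curves $g_N\sim g$, with the same $y$-component as $g$, such that $g_N\to g$ in $\mathcal O$ and, for all large $N$,*
$$\|g_N-g-\varphi^Na\|<\delta,\tag{3}$$
$$|dg_N-a\,d(\varphi^N)|<\delta\,|d(\varphi^N)|\quad\text{on }\{|\varphi|^N\ge\tfrac12\}.\tag{4}$$

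*Proof.* Choose an $E$-valued map $b$, meromorphic near $M$ with no pole other than $o$, such that $|b-a|<\delta/2$ on $bM$, and hence near $bM$. Since $\varphi(o)=0$, for large $N$ the maps $\varphi^Nb$ are holomorphic and uniformly bounded on $M$. They tend to $0$ locally uniformly in $M^\circ$.

For each $i$, let $R_i$ be the operator in (2) for $\beta=dy_i$, and apply (1) to $x_i$ with
$$v_{i,N}=\varphi^Nb_i-R_i(\varphi^Nb_i).$$
By (2), the correction terms tend to $0$ in $C^1(M)$. The primitives $w_{i,N}$ of $v_{i,N}\,dy_i$ have uniformly bounded differentials and tend to $0$ pointwise in $M^\circ$. By equicontinuity they tend to $0$ uniformly on $M$. So the resulting curves have the form
$$g_N=g+\varphi^Nb+r_N,\qquad \|r_N\|\to0,\qquad dr_N=O(1).$$
This gives $g_N\to g$ in $\mathcal O$. It also gives (3), because $\limsup\|\varphi^N(b-a)\|\le\delta/2$.

The sets $\{|\varphi|^N\ge\frac12\}$ shrink to $bM$. On them, with respect to a fixed metric on $M$,
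$$dg_N=b\,d(\varphi^N)+O(1),\qquad |d(\varphi^N)|\ge\tfrac N2|d\varphi|\to\infty$$
uniformly. This gives (4). ∎

**Lemma 4 (gaining length).** *Let $g$ be a curve, let $K\subset M^\circ$ be compact, and let $\delta,\ell>0$. There are a curve $G\sim g$ with $\|G-g\|<\delta$ and a neighbourhood $\mathcal V$ of $G$ in $\mathcal O$ with the following property: $H\circ\gamma$ has length greater than $\ell$ for every $H\in\mathcal V$ and every divergent path $\gamma$ starting in $K$.*

*Proof.* Choose $k\in\mathbb N$ and $r>0$ with $2kr^2<\delta^2$ and $kr>8\ell$; for example, take $r=k^{-2/3}$ with $k$ large. The bands
$$B_N=\{\tfrac12\le|\varphi|^N\le\tfrac34\}$$
are compact subsets of $M^\circ$, and they leave every compact subset of $M^\circ$ as $N\to\infty$.

Starting from $G_0=g$, we construct curves $G_i\sim g$ and integers $N_i$, for $1\le i\le k$. We require that the bands $B_{N_i}$ be disjoint, that $|\varphi|^{N_i}<\frac12$ on $K$, and that
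$$\|G_i-g\|^2\le2ir^2,\qquad |dG_i|>\tfrac r2|d(\varphi^{N_j})|\ \text{ on }B_{N_j}\ \text{ for all } j\le i.\tag{5}$$

Given $G_{i-1}$, use $(*)$ to choose $e$ with $|\langle e,G_{i-1}-g\rangle|<r/4$. Then for all $N$,
$$|G_{i-1}-g+r\varphi^Ne|^2\le2(i-1)r^2+\tfrac32r^2 .$$
Apply Lemma 3 to $G_{i-1}$ with $a=re$ and a small error, and let $G_i$ be the curve obtained for a large $N=N_i$. Then (3) gives the first inequality in (5), and (4) gives the second for $j=i$. The inequalities for $j<i$ persist because they are open conditions in $\mathcal O$.

Put $G=G_k$. Let $\mathcal V$ be the open set of all $H\in\mathcal O$ satisfying the $k$ derivative inequalities in (5). For each $j$, a divergent path starting in $K$ has a subarc in $B_{N_j}$ along which $|\varphi|^{N_j}$ goes from $\frac12$ to $\frac34$. The image of this subarc under $H$ has length at least $r/8$. The total length is therefore at least $kr/8>\ell$. ∎

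**Lemma 5 (pushing the boundary out).** *Let $D$ be a convex domain, and let $L,L'\subset D$ be compact, with $L$ convex. Let $g:M\to D$ be a curve, and let $C\subset M$ be compact with $g(C)\cap L=\emptyset$. Then $g$ is a limit in $\mathcal O$ of curves $G\sim g$ such that*
$$G(M)\subset D,\qquad G(bM)\cap L'=\emptyset,\qquad [g(u),G(u)]\cap L=\emptyset\ \text{ for all }u\in C.\tag{6}$$
*Here $[p,q]$ denotes the segment from $p$ to $q$.*

*Proof.* After intersecting $D$ with a large ball, we may assume that $D$ is bounded.

*Lines that miss $L$.* We choose a continuous unit field $e:M\to E$ such that the line $g(u)+\mathbb Ce(u)$ misses $L$ for all $u\in C$. If $L$ is empty, any $e$ will do. Otherwise let $\nu(u)$ be $g(u)$ minus its nearest point in $L$. Then $\nu$ is continuous, and by convexity there is $c>0$ with
$$\operatorname{Re}\langle g(u)-p,\nu(u)\rangle\ge|\nu(u)|^2\ge c\qquad(u\in C,\ p\in L).$$
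Since $|g(u)-p|\le\operatorname{diam}D$, any $e$ from $(*)$ with $|\langle e,\nu\rangle|<c/\operatorname{diam}D$ works.

*Discs in these lines.* The slices
$$\Delta_u=\{t\in\mathbb C: g(u)+te(u)\in D\},\qquad u\in M,$$
are uniformly bounded convex domains containing $0$. Let $\psi_u:\mathbb D\to\Delta_u$ be their normalised Riemann maps, and put
$$\Psi(u,\zeta)=g(u)+\psi_u(\zeta)e(u)\in D.$$
The kernel theorem applies along every sequence $u_k\to u$. Its first hypothesis holds because $D$ is open. The second holds because, by convexity, $t\notin\overline{\Delta_u}$ implies $g(u)+te(u)\notin\overline D$. Hence $\Psi$ is continuous on $M\times\mathbb D$.

Moreover, $\Psi^{-1}(L')$ is compact. It is the image of the compact set $\{(u,t):g(u)+te(u)\in L'\}$ under the continuous map $(u,t)\mapsto(u,\psi_u^{-1}(t))$. So we can fix $0<s<1$ with $\Psi(u,\zeta)\notin L'$ whenever $|\zeta|=s$.

*Substituting $\zeta=s\varphi^N$.* The maps $u\mapsto\Psi(u,s\varphi(u)^N)$ satisfy (6). By compactness of $M\times\{|\zeta|\le s\}$, there is $\delta>0$, independent of $N$, such that every map within $\delta$ of one of them also satisfies (6).

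By Cauchy's formula,
$$\Psi(u,s\zeta)=g(u)+\sum_{k\ge1}a_k(u)\zeta^k,$$
where the $a_k:M\to E$ are continuous and $\|a_k\|\le s^k\operatorname{diam}D$. Choose $d\geq1$ with $\sum_{k>d}\|a_k\|<\delta/2$. Let $g^{(k)}_N$ be the curves that Lemma 3 gives for $g$ and $a_k$, with error $\delta/(2d)$. They all have the same $y$-component, and for fixed $y$ the contact equation is linear in $(x,z)$. Therefore
$$G_N=g+\sum_{k=1}^d\big(g^{(k)}_{kN}-g\big)$$
is a curve with $G_N\sim g$. We have $G_N\to g$ in $\mathcal O$, and $\|G_N-\Psi(\cdot,s\varphi^N)\|<\delta$ for large $N$. ∎

## 5. Proof of the Theorem

Choose compact convex sets $L=L_0\subset L_1\subset\cdots$ in $D$ whose interiors cover $D$.

If $D$ is bounded and strictly convex, the midpoints of the segments in $\overline D$ of length at least $2^{-j}\varepsilon$ form a compact subset of $D$. In this case we include that set in $L_j$, so that
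$$\text{every segment in }D\setminus L_j\text{ is shorter than }2^{-j}\varepsilon\qquad(j\ge1).\tag{7}$$

**The induction.** Put $g_0=f$, $K_0=K$ and $\mathcal U_0=\mathcal O$. We construct curves $g_j\sim f$ in $D$, compact sets $K_j\subset M^\circ$, and open neighbourhoods $\mathcal U_j$ of $g_j$ in $\mathcal O$. Writing $C_j=M\setminus K_j^\circ$, we maintain the condition $g_j(C_j)\cap L_j=\emptyset$.

Given $g_{j-1}$, apply in turn:

- Lemma 5, with $(L,L',C)=(L_{j-1},L_j,C_{j-1})$;
- Lemma 4, with $K_{j-1}$ and $\ell=j$, which gives a neighbourhood $\mathcal V_j$;
- Lemma 2, with $K_{j-1}$.

The last two steps change the curve arbitrarily little on all of $M$, so they preserve (6). We obtain a curve $g_j\in\mathcal U_{j-1}\cap\mathcal V_j$ with $g_j(M)\subset D$, $g_j(bM)\cap L_j=\emptyset$, and
$$|g_j-g_{j-1}|<2^{-j}\varepsilon\ \text{ on }K_{j-1},\qquad [g_{j-1}(u),g_j(u)]\cap L_{j-1}=\emptyset\ \text{ for }u\in C_{j-1}.\tag{8}$$

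Choose $K_j\supset K_{j-1}\cup\{|\varphi|\le1-1/j\}$ so large that $g_j(C_j)\cap L_j=\emptyset$. Then choose an open ball $\mathcal U_j$ about $g_j$, of radius less than $2^{-j}$ and with closure in $\mathcal U_{j-1}\cap\mathcal V_j$. Take it so small that every $H\in\mathcal U_j$ satisfies:

- (a) $H(K_j)\subset D$, and $H(K_j\cap C_{j-1})$ misses $L_{j-1}$;
- (b) under the respective hypotheses of assertion 2, $H$ is an immersion, or an injective immersion, on $K_{j-1}$.

This is possible because these conditions are open in $\mathcal O$ and hold for $g_j$.

**The limit.** The curves $g_j$ converge in $\mathcal O$ to a holomorphic Legendrian map $F$ that lies in every $\mathcal U_j$. It has the prescribed jets, and $|F-f|<\varepsilon$ on $K$ by (8).

Each point of $M^\circ\cap C_i$ lies in $K_j\cap C_{j-1}$ for some $j>i$. So (a) gives $F(M^\circ)\subset D$ and $F^{-1}(L_i)\subset K_i^\circ$ for all $i\ge0$. Thus $F$ is proper and assertion 1 holds.

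The map $F$ is complete because it lies in every $\mathcal V_j$. Assertion 2 follows from (b), since a proper injective immersion is an embedding.

If $D$ is bounded and strictly convex, then (7) and (8) give
$$\|g_{j+1}-g_j\|\le2^{-j}\varepsilon\qquad(j\ge1).\tag{9}$$
So the convergence is uniform on $M$, and $F$ extends continuously to $M$. Properness forces $F(bM)\subset bD$. ∎

## 6. Two refinements

### The uniform estimate of [S, Theorem 4.1]

In assertion 3, suppose that $L$ is a smooth convex body with principal curvatures at least $\kappa>0$, and that $D$ lies within distance $\eta$ of $L$. Then we can also achieve
$$\|F-f\|<\sqrt{2\eta^2+2\eta/\kappa}.$$

Put $\rho=1/\kappa$. Consider the first application of Lemma 5, at a point $u\in C_0$. By Blaschke's rolling theorem [Ra], $L$ lies in the ball of radius $\rho$ that is tangent to $bL$ at the point nearest $f(u)$ and lies on the same side as $L$. So $D$ lies in the concentric ball of radius $\rho+\eta$.

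The vector from the centre to $f(u)$ is parallel to $\nu(u)$ and has length at least $\rho$. Hence, by Pythagoras' theorem, every $t\in\Delta_u$ satisfies
$$|t|^2\le(\rho+\eta)^2-\rho^2+o(1)=\eta^2+2\eta/\kappa+o(1),$$
uniformly on $C_0$, as $\|\langle e,\nu\rangle\|\to0$. Thus $\|g_1-f\|$ exceeds $\sqrt{\eta^2+2\eta/\kappa}$ by as little as we wish. By (9), $\|F-g_1\|\le\varepsilon$, and we may take $\varepsilon$ small.

### Hitting a discrete set [S, Theorems 1.2 and 4.3]

**Addendum.** *Let $\Sigma\subset D\setminus L$ be closed and discrete in $D$. If assertion 3 is dropped, then $F$ can be chosen with $\Sigma\subset F(M^\circ)$.*

**Lemma 6.** *Let $D,L,C,g$ be as in Lemma 5, with $C$ a neighbourhood of $bM$. Let $q\in D\setminus(L\cup g(\Lambda))$. Then $g$ is a limit in $\mathcal O$ of curves $G\sim g$ in $D$ with $G(C)\cap L=\emptyset$ and $q\in G(M^\circ)$.*

The Addendum follows from this lemma. At the start of step $j$ in Section 5, apply it to each of the finitely many points of $\Sigma\cap(L_j\setminus L_{j-1})$ not yet in the image of $\Lambda$. Each time, add one preimage to $\Lambda$ with $m=0$. This preserves the hypotheses of assertion 2, and all later curves hit the point. The segments in (8) now start at the modified curve, which affects only (9).

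*Proof of Lemma 6.* For $a\in\mathbb C^n$ define the *moves*
$$X_a(x,y,z)=(x+a,y,z),\qquad Y_a(x,y,z)=(x,y+a,z-x\cdot a).$$
Let $G$ be a curve and $a:M\to\mathbb C^n$ a continuous map. Lemma 3 says that, for large $N$, the map $u\mapsto X_{\varphi(u)^Na(u)}(G(u))$ is uniformly as close as we wish to a curve $\sim G$. The same holds for $Y$, because $Y_a=\sigma^{-1}X_a\sigma$, where the automorphism $\sigma(x,y,z)=(y,-x,z+x\cdot y)$ preserves $\alpha=dz+x\cdot dy$.

*Approximate hitting.* Fix $u_0\in bM$, and rotate $\varphi$ so that $\varphi(u_0)=1$. Since
$$Y_{-b}X_{-a}Y_bX_a(x,y,z)=(x,y,z-a\cdot b),$$
nearby points are joined by six small moves. The open set $D\setminus L$ is connected. So there is a chain $g(u_0)=q_0,q_1,\dots,q_k=q$ in which each step is a move $q_i=W_a(q_{i-1})$, with $W\in\{X,Y\}$, whose disc $\{W_{\zeta a}(q_{i-1}):|\zeta|\le1\}$ lies in $D\setminus L$.

Fix an open set $\Omega\Subset D\setminus L$ containing $g(C)$ and these discs. Let $Q\subset M^\circ$ be any compact set containing $M\setminus C$. We claim that for each $i$ and each $\delta>0$ there is a curve $G\sim g$ with
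$$G(C)\subset\Omega,\qquad |G-g|<\delta\text{ on }Q,\qquad |G(u_0)-q_i|<\delta.\tag{10}$$

For $i=0$, take $G=g$. Suppose $G$ satisfies (10) for $i-1$ with a much smaller $\delta$. Choose a continuous $\chi:M\to[0,1]$ with $\chi(u_0)=1$, supported in a sufficiently small neighbourhood of $u_0$. The maps
$$u\mapsto W_{\chi(u)\varphi(u)^Na}(G(u))$$
agree with $G$ on $Q$ and send $u_0$ close to $q_i$. They send $C$ into a compact subset of $\Omega$ that is independent of $N$. Approximating one of them by a curve proves the claim.

*Exact hitting.* For a polynomial $h$, the vector field
$$\xi_h=(xh_z-h_y,\ h_x,\ h-x\cdot h_x)$$
satisfies $\mathcal L_{\xi_h}\alpha=h_z\alpha$ by Cartan's formula. Its flow therefore maps curves to curves. The vector $\xi_h(q)$ can be prescribed freely through the 1-jet of $h$ at $q$.

Since $q\notin g(\Lambda)$, we can choose $2n+1$ polynomials that vanish to order $\max m+2$ on $g(\Lambda)$ and whose fields form a basis at $q$. For small $t\in\mathbb C^{2n+1}$, let $\Phi_t$ be the composition of their flows, for times $t_1,\dots,t_{2n+1}$, on a fixed large ball. Then $\Phi_t\circ G\sim G$, and $\Phi_t\to\mathrm{id}$ uniformly as $t\to0$. By the inverse function theorem, $t\mapsto\Phi_t^{-1}(q)$ is locally biholomorphic at $0$.

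Take $G$ satisfying (10) for $i=k$, and choose $u\in M^\circ$ near $u_0$ with $|G(u)-q|<\delta$. Then $\Phi_t(G(u))=q$ for some $t=O(\delta)$. We have $G(C)\subset\Omega\Subset D\setminus L$, with $\Omega$ independent of $\delta$, and $G$ is $\delta$-close to $g$ on $Q$. So for small $\delta$ the curve $\Phi_t\circ G$ has all the required properties. ∎
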